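\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nab}{\tilde\nabla}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}

\title{Deformable hypersurfaces of Riemannian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the local isometric deformation problem for hypersurfaces that do not split in any Riemannian product with at least four de Rham factors. Nothing is assumed about the metrics of the factors or the second fundamental form. Every deformation comes from an explicit fiber product construction, and there are none if each curved factor has smaller dimension than the other curved factors together. Both the number of factors and the dimension bound are sharp.
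\end{abstract}

\section{Introduction}

One of the oldest questions about a hypersurface $f\colon M^n\to P^{n+1}$ is whether its induced metric determines its position in the ambient space. The hypersurface is \emph{rigid} if every isometric immersion $g\colon M^n\to P^{n+1}$ differs from $f$ by an isometry of $P^{n+1}$. An isometric immersion that is not of this form on any open subset is a \emph{deformation} of $f$.

In Euclidean space, Beez \cite{Be} and Killing \cite{Ki} showed that a hypersurface is rigid if its shape operator has rank at least three. The deformable hypersurfaces were described by Sbrana \cite{Sb} and Cartan \cite{Ca}, and in the other space forms by Dajczer, Florit and Tojeiro \cite{DFT}; see also \cite{DT}. For real hypersurfaces of complex projective space, see Suh and Takagi \cite{ST}. The problem for products of space forms was recently posed by Jimenez and Tojeiro \cite{JT}, following the fundamental theorems in \cite{Ko} and \cite{LTV}. They studied the conformally flat products $\mathbb H^k\times\mathbb S^{n-k+1}$ and gave a list of candidates for the truly deformable hypersurfaces when $n\geq6$. All of these results use an explicit formula for the ambient curvature tensor.

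In this article we show that, once the ambient space has four factors, the problem can be solved for \emph{arbitrary} metrics on the factors. The metric of a hypersurface then determines the product structure of the ambient space, apart from one exception that we describe explicitly. This is a counterpart for hypersurfaces of the uniqueness statement in de Rham's theorem \cite{dR}. It goes in the opposite direction to Moore's theorem \cite{Mo}, in which the submanifold is the product.

A Riemannian manifold of dimension at least two is \emph{locally irreducible} if none of its open subsets carries a nontrivial parallel distribution. By a \emph{Riemannian product} we mean
$$
P=P_0\times P_1\times\cdots\times P_m,\qquad k_i=\dim P_i,
$$
where $P_0$ is a Euclidean space, possibly a point, and the \emph{curved factors} $P_1,\ldots,P_m$ are smooth and locally irreducible. The \emph{number of factors} is $m+1$ if $k_0>0$ and $m$ otherwise. Every complete simply connected analytic Riemannian manifold has this form. Every smooth one has it locally on an open and dense subset.

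We say that $f\colon M^n\to P$ \emph{splits} on an open subset if a curved factor, or a fixed line of $P_0$, is tangent to $f$ there. In that case $f$ is locally the product of an identity map and a hypersurface of a smaller product. As in \cite{JT}, we study the hypersurfaces that do not split on any open subset.

Deformations can be produced as follows. Let $B$ and $B'$ be Riemannian manifolds, and let $\Sigma$ be a manifold with a symmetric $(0,2)$-tensor $h$, which need not be definite. Take hypersurfaces $C\subset\Sigma\times B'$ and $C'\subset\Sigma\times B$ whose projections to $\Sigma$ are submersions, and on which $h+\<\,,\>_{B'}$ and $h+\<\,,\>_B$ induce Riemannian metrics. The fiber product
$$
M=\{(z,b,b'):(z,b')\in C,\ (z,b)\in C'\}
$$
is a hypersurface in two ways:
$$
f(z,b,b')=((z,b'),b)\in C\times B,\qquad g(z,b,b')=((z,b),b')\in C'\times B'.
$$
Both maps induce the metric $h+\<\,,\>_B+\<\,,\>_{B'}$. We call $(f,g)$ a \emph{nested pair}.

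Our main result says that this is the only construction, even if the ambient space is allowed to change.

\begin{theorem}\label{main}
Let $P=P_0\times\cdots\times P_m$ and $Q=Q_0\times\cdots\times Q_{m'}$ be Riemannian products of dimension $n+1$, each with at least four factors. Let $f\colon M^n\to P$ and $g\colon M^n\to Q$ be isometric immersions, and assume that $f$ does not split on any open subset. Then, locally on an open and dense subset of $M^n$, exactly one of the following holds:
\begin{itemize}
\item[(i)] $g=\tau\circ f$ for an isometry $\tau$ between open subsets of $P$ and $Q$;
\item[(ii)] after renumbering the curved factors, $(f,g)$ is a nested pair in which $C$, $B$, $C'$ and $B'$ are isometric to open subsets of
$$
P_0\times P_1,\quad P_2\times\cdots\times P_m,\quad Q_0\times Q_1,\quad Q_2\times\cdots\times Q_{m'},
$$
respectively. In this case $\dim P_1\geq\dim B'$ and $\dim Q_1\geq\dim B$.
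\end{itemize}
\end{theorem}

Taking $Q=P$ gives a rigidity theorem with no rank hypothesis.

\begin{corollary}\label{rigid}
Let $P$ be a Riemannian product with at least four factors such that
\begin{equation}\label{polygon}
2k_i<k_1+\cdots+k_m,\qquad 1\leq i\leq m.
\end{equation}
Let $f,g\colon M^n\to P^{n+1}$ be isometric immersions, where $f$ does not split on any open subset. Then, locally on an open and dense subset, $g=\tau\circ f$ for a local isometry $\tau$ of $P$.

Assume in addition that $P$ is complete, simply connected and analytic, and that the points where $f$ is not totally geodesic form a connected set. Then $g=\tau\circ f$ on $M^n$ for an isometry $\tau$ of $P$.
\end{corollary}

In two situations the assumption on the dimensions can be dropped.

\begin{corollary}\label{spaceforms}
Corollary \ref{rigid} holds without \eqref{polygon} if $m\geq4$ and the curved factors are spheres or hyperbolic spaces, of any radii and dimensions.
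\end{corollary}

\begin{corollary}\label{bending}
Let $P^{n+1}$ be any Riemannian product with at least four factors. Let $f_t\colon M^n\to P$, $t\in[0,1]$, be a smooth family of isometric immersions such that $f_0$ does not split on any open subset. Then each $f_t$ differs from $f_0$ by a local isometry, locally on an open and dense subset.
\end{corollary}

These statements are sharp. Corollary \ref{rigid} fails if equality is allowed in \eqref{polygon}. Theorem \ref{main} and Corollaries \ref{rigid} and \ref{bending} fail for three factors: the product of three copies of the surface $ds^2+s\,d\theta^2$ contains a hypersurface that does not split and has a one-parameter family of deformations.

The paper is organized as follows. Section \ref{Sec:prelim} contains the basic equations and three lemmas. In Sections \ref{Sec:nested} and \ref{Sec:cong} we show how to recognize the two cases of Theorem \ref{main} from the shape operators. In Section \ref{Sec:shape} we prove that the shape operator of a hypersurface that does not split is automatically far from degenerate. This takes the place of the rank hypothesis of Beez and Killing. In Section \ref{Sec:def} we restrict the Gauss equations to subspaces on which one of the two ambient curvature tensors vanishes, and we use Rado's theorem on independent transversals \cite{Ra} to complete the proofs. The examples that show sharpness are in Section \ref{Sec:final}.

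\section{Preliminaries}\label{Sec:prelim}

Until Section \ref{Sec:final}, every Riemannian product has at least four factors, so $m\geq3$. Note that no open subset of a curved factor is flat.

Let $f\colon M^n\to P$ be a hypersurface that does not split on any open subset, with local unit normal $N$ and shape operator $A$. We regard $TM$ as the subbundle $N^\perp$ of $f^*TP$, write $TP_i$ for $f^*TP_i$, and identify tangent vectors with one-forms. Let $\pi_i\colon P\to P_i$ and $\Pi_i\colon f^*TP\to TP_i$ be the projections, and set $N_i=\Pi_iN$. A point is \emph{regular} if $N_i\neq0$ for every factor, including $P_0$ when $k_0>0$. The regular points form an open and dense subset, and \emph{we work on that subset unless stated otherwise}.

For a set $I$ of indices and for $i\geq1$, define
$$
K_I=\{X\in TM:\Pi_lX=0\ \mbox{for all}\ l\in I\},\qquad E_i=TM\cap TP_i.
$$
We abbreviate $K_{\{i\}}$ and $K_{\{i,j\}}$ to $K_i$ and $K_{ij}$. The bundle $E_i$ is the orthogonal complement of $N_i$ in $TP_i$. It is nonzero, and it lies in $K_I$ if $i\notin I$.

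If $|I|\leq3$, there is a factor $P_l$ with $l\notin I$. Each $v\in\bigoplus_{i\in I}TP_i$ then has the \emph{lift}
\begin{equation}\label{lift}
\hat v=v-\<v,N\>\,|N_l|^{-2}N_l\in TM.
\end{equation}
Thus $(\pi_i\circ f)_{i\in I}$ is a submersion, and $K_I$ is integrable. Moreover, $\Pi_iK_I=TP_i$ whenever $|I|\leq2$ and $i\notin I$.

Let $\nab$ and $\tilde R$ denote the connection and curvature of $f^*TP$, and $\nabla$ and $R$ those of $M$. The projections $\Pi_i$ are parallel, so
\begin{equation}\label{GW}
\nab_XY=\nabla_XY+\<AX,Y\>N,\qquad \nab_XN_i=-\Pi_iAX.
\end{equation}
The Codazzi equation reads
\begin{equation}\label{Codazzi}
\tilde R(X,Y)N=A[X,Y]-\nab_XAY+\nab_YAX.
\end{equation}
For $i\geq1$, let $\Lambda_i$ be the space of two-forms on $TM$ whose kernel contains $K_i$. These are the pull-backs by $\Pi_i$ of the two-forms on $TP_i$. Setting $\Omega(X,Y)(Z,W)=\<R(X,Y)W,Z\>$, we can write the Gauss equation as
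\begin{equation}\label{Gauss}
\Omega(X,Y)=\sum_{i=1}^m\Omega_i(X,Y)+AX\wedge AY.
\end{equation}
Here $\Omega_i(X,Y)\in\Lambda_i$ is given by the curvature of $P_i$. It vanishes when $\Pi_iX$ and $\Pi_iY$ are linearly dependent.

\begin{lemma}\label{forms}
Let $\sigma=\sum_{i=1}^m\sigma_i$ with $\sigma_i\in\Lambda_i$. If at least $s$ of the terms are nonzero, where $s\leq3$, then $\rank\sigma\geq2s$. If $\sigma_2$ and $\sigma_3$ are nonzero, then the restriction of $\sigma$ to $K_1$ has rank at least four.
\end{lemma}

\begin{proof}
The $P_l$-components of the lifts \eqref{lift} are all proportional. Hence $\sigma(\hat v,\hat w)=\sum_{i\in I}\sigma_i(v,w)$, and the rank of this direct sum is the sum of the ranks. For the second assertion take $I=\{1,2,3\}$ and $v,w\in TP_2\oplus TP_3$.
\end{proof}

\begin{lemma}\label{irred}
Let $i\geq1$, and let $L\subset M$ be a connected submanifold on which $\pi_i\circ f$ is a submersion. Then the only parallel subbundles of $TP_i|_L$ are $0$ and $TP_i|_L$. In particular, the line spanned by $N_i$ is not parallel along $L$.
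\end{lemma}

\begin{proof}
Some submanifold of $L$ is mapped diffeomorphically onto an open subset of $P_i$. A parallel subbundle defines a parallel distribution on that subset.
\end{proof}

\begin{lemma}\label{hol}
Let $L$ be a connected open subset of $M$ or of a leaf of $K_1$, and let $\mathcal V$ be a parallel subbundle of $f^*TP|_L$. Let $i\geq1$ in the first case and $i\geq2$ in the second. Then either $TP_i\subset\mathcal V$ or $\Pi_i\mathcal V=0$. The latter holds if $\mathcal V\subset TM$.
\end{lemma}

\begin{proof}
Both $\mathcal V\cap TP_i$ and $\Pi_i\mathcal V$ are parallel, so Lemma \ref{irred} applies to them. Suppose that $\mathcal V\cap TP_i=0$. Given $v,w\in TP_i$, form their lifts using an index $l\notin\{1,i\}$. The lifts are tangent to $L$, so $\tilde R(\hat v,\hat w)=R^{P_i}(v,w)\Pi_i$ preserves $\mathcal V$. It therefore maps $\mathcal V$ into $\mathcal V\cap TP_i=0$. If $\Pi_i\mathcal V=TP_i$, then $P_i$ is flat on an open subset, which is impossible. Hence $\Pi_i\mathcal V=0$. For the last assertion, note that $TP_i\not\subset TM$ because $N_i\neq0$.
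\end{proof}

When a second hypersurface $g\colon M^n\to Q$ is present, its data are marked with a prime. In Sections \ref{Sec:nested} and \ref{Sec:cong}, $f$ and $g$ are isometric immersions that do not split on any open subset, and all points are regular for both.

\section{Nested pairs}\label{Sec:nested}

In this section we show that nested pairs can be recognized by the vanishing of one block of each shape operator. Set
$$
B=P_2\times\cdots\times P_m,\qquad B'=Q_2\times\cdots\times Q_{m'},
$$
and let $b\colon M\to B$ and $b'\colon M\to B'$ be the corresponding components of $f$ and $g$. The integrable distributions $F=K_{01}$ and $F'=K'_{01}$ consist of the vectors that are tangent to $B$ and to $B'$, respectively. Their ranks are $\dim B-1$ and $\dim B'-1$.

\begin{proposition}\label{nested}
Assume that, on an open subset of $M$,
\begin{equation}\label{block}
\<AX,Y\>=0=\<A'X,Y\>\qquad\mbox{for all }X\in K_1,\ Y\in K_1'.
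\end{equation}
Then $F'\subset E_1$ and $F\subset E_1'$, and $(f,g)$ is locally as in part (ii) of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Let $X\in K_1$ and $Y\in\Gamma(K_1')$. By \eqref{GW} and \eqref{block}, the derivative of $Y$ in the direction $X$ is $\nabla_XY$, whether it is computed in $f^*TP$ or in $g^*TQ$. Since $\Pi'_1$ is parallel, it follows that $\nabla_XY\in K_1'$. For the same reason, $\nabla_XY\in F'$ if $Y\in\Gamma(F')$.

Thus $K_1'$ is a parallel subbundle of $f^*TP$ along the leaves of $K_1$. Lemma \ref{hol}, and the same argument with $f$ and $g$ interchanged, give
\begin{equation}\label{incl}
K_1'\subset TP_0\oplus TP_1,\qquad K_1\subset TQ_0\oplus TQ_1.
\end{equation}
Take $X\in K_1$ and $Y\in F'$. The second inclusion gives $\<X,Y\>=0$, and the first gives $\<X,Y\>=\<\Pi_0X,\Pi_0Y\>$. As $\Pi_0K_1=TP_0$, we obtain $\Pi_0Y=0$. Hence $F'\subset E_1$, and likewise $F\subset E_1'$. Comparing ranks yields $\dim B'\leq\dim P_1$ and $\dim B\leq\dim Q_1$.

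In particular, $b$ is constant along $F'$, the map $b'$ is constant along $F$, and $F\cap F'=0$. For $X\in\Gamma(F)$ and $Y\in\Gamma(F')$ we have seen that $\nabla_XY\in F'$, and by symmetry $\nabla_YX\in F$. So $F\oplus F'$ is integrable. Let $z\colon M\to\Sigma$ be the projection onto a local space of leaves. Then
$$
\dim\Sigma=n+2-\dim B-\dim B'.
$$

Consider the tensor
$$
\tilde h=\<\,,\>_M-b^*\<\,,\>_B-b'^*\<\,,\>_{B'}.
$$
The difference of the first two terms is the pull-back of the metric of $P_0\times P_1$ by a submersion whose fibers are the leaves of $F$. The map $b'$ is constant on these leaves. Thus $\iota_X\tilde h=0$ and $\mathcal L_X\tilde h=0$ for all $X\in\Gamma(F)$. The same holds for $F'$, and therefore $\tilde h=z^*h$ for a tensor $h$ on $\Sigma$.

The differential of $(z,b')$ has kernel $F$. Hence this map induces an embedding of an open subset of $P_0\times P_1$ onto a submanifold $C\subset\Sigma\times B'$. The embedding is isometric for $h+\<\,,\>_{B'}$, by the definition of $h$. The submanifold $C$ has dimension $n+1-\dim B$, so it is a hypersurface, and it projects submersively to $\Sigma$. In the same way $(z,b)$ identifies an open subset of $Q_0\times Q_1$ with a hypersurface $C'\subset\Sigma\times B$.

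Finally, $(z,b,b')$ is an immersion of $M$ into the fiber product of $C$ and $C'$, which has dimension $n$. Under these identifications $f$ and $g$ are the two maps of the nested pair.
\end{proof}

\section{Congruence}\label{Sec:cong}

Although there is no fundamental theorem of submanifolds in this generality, the shape operator still determines the hypersurface.

\begin{proposition}\label{cong}
Assume that $A'=A$ on a connected open subset $U$. Define $T\colon f^*TP\to g^*TQ$ on $U$ by $Tf_*=g_*$ and $TN=N'$. Then $m'=m$ and, after renumbering the curved factors, $T(TP_i)=TQ_i$ for all $i\geq0$. Moreover, locally $g=\tau\circ f$ for an isometry $\tau$ between open subsets of $P$ and $Q$.
\end{proposition}

\begin{proof}
The bundle isometry $T$ is parallel by the Gauss and Weingarten formulas. By Lemma \ref{hol}, each $TP_i$ with $i\geq1$ lies in exactly one of the parallel subbundles $T^{-1}(TQ_j)$. Here $j\neq0$, because $TP_i$ is not flat on $U$. The same applies to $T^{-1}$. Hence $T$ matches the curved factors bijectively, and so it also matches the Euclidean ones.

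It follows that the submersions $\pi_i\circ f$ and $\pi'_i\circ g$ pull back the metrics of $P_i$ and $Q_i$ to the same tensor. In particular they have locally the same fibers. Thus locally $\pi'_i\circ g=\tau_i\circ\pi_i\circ f$ for an isometry $\tau_i$, and we take $\tau=\tau_0\times\cdots\times\tau_m$.
\end{proof}

\section{The shape operator}\label{Sec:shape}

We now show that the shape operator must involve all the curved factors.

\begin{proposition}\label{shape}
Let $f\colon M^n\to P$ be a hypersurface that does not split on any open subset. Then, on an open and dense subset,
\begin{equation}\label{three}
|I|+\dim A(K_I)\geq3\qquad\mbox{for every }I\subset\{1,\ldots,m\}.
\end{equation}
In particular, $\rank A\geq3$ there.
\end{proposition}

\begin{proof}
The conditions are open, so it suffices to show that none of them fails throughout an open subset. After each step we restrict to the open and dense subset that it provides.

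\emph{Step 1: $A(E_i)\neq0$ for all $i\geq1$.} If $A(E_i)=0$ on an open subset, then $\nab_XN_i$ is orthogonal to $E_i$ for all $X$, by \eqref{GW}. So the line spanned by $N_i$ is parallel, which contradicts Lemma \ref{irred}. Since $m\geq3$, every $K_I$ with $|I|\leq2$ contains some $E_i$. This proves \eqref{three} for $|I|\geq2$.

\emph{Step 2: $\dim A(K_i)\geq2$.} Suppose that $A(K_1)$ is spanned by a nonzero vector field $\theta$ on an open subset. If $\Pi_i\theta$ vanished on an open subset for some $i\geq2$, then $N_i$ would be parallel along the leaves of $K_1$, contrary to Lemma \ref{irred}. So we may assume that $\Pi_2\theta$ and $\Pi_3\theta$ are nonzero.

The distribution $\Delta=K_1\cap\ker A$ has codimension one in $K_1$. For $X,Y\in\Gamma(\Delta)$ we have $[X,Y]\in K_1$, and \eqref{Codazzi} gives
$$
\tilde R(X,Y)N=A[X,Y]=\sigma(X,Y)\theta
$$
for a two-form $\sigma$ on $\Delta$. Taking inner products with $\Pi_2\theta$ and $\Pi_3\theta$, we see that $\sigma$ is the restriction both of a form $\sigma_2\in\Lambda_2$ and of a form $\sigma_3\in\Lambda_3$. Their difference vanishes on a hyperplane of $K_1$, so it has rank at most two on $K_1$. By Lemma \ref{forms}, one of the two forms is zero. Thus $\sigma=0$ and $\Delta$ is integrable.

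By Step 1 we have $K_1=\Delta+E_3$, and hence $\Pi_2\Delta=TP_2$. But $N_2$ is parallel along the leaves of $\Delta$, again contrary to Lemma \ref{irred}.

\emph{Step 3: $\rank A\geq3$.} Otherwise $\rank A=2$ on an open subset. Set $\Delta=\ker A$. Step 2 gives $\Delta+K_i=TM$, so $\Pi_i\Delta=TP_i$ for all $i\geq1$. This has two consequences. First, $\operatorname{Im}A\cap E_i=0$, since $\operatorname{Im}A$ is orthogonal to $\Delta$. Second, $\Delta$ is not integrable, by Lemma \ref{irred}. Hence, at some point, the space
$$
\Theta=\spa\{\tilde R(X,Y)N:X,Y\in\Delta\}=\spa\{A[X,Y]:X,Y\in\Gamma(\Delta)\}
$$
is nonzero. It is contained in $\operatorname{Im}A$ and in $E_1\oplus\cdots\oplus E_m$.

If $\dim\Theta=1$, then $\Theta$ has nonzero projection to at least two of the $E_i$, because $\operatorname{Im}A\cap E_i=0$. If $\dim\Theta=2$, then $\Theta=\operatorname{Im}A$ has nonzero projection to all of them, by Step 1. In both cases there are $\dim\Theta+1$ indices $i$ and vectors $v_i\in E_i$ for which the forms
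$$
\sigma_i=\<\tilde R(\cdot,\cdot)N,v_i\>\in\Lambda_i
$$
do not vanish on $\Delta$. Their restrictions to $\Delta$ lie in a space of dimension $\dim\Theta$. Therefore some linear combination $\sigma$, with two or three nonzero terms, vanishes on $\Delta$.

A two-form that vanishes on a subspace of codimension two has rank at most four. If the rank is four, that subspace contains the kernel. By Lemma \ref{forms}, $\sigma$ has exactly two terms, with indices $i$ and $j$, say, and $K_{ij}\subset\ker\sigma\subset\Delta$. This contradicts Step 1.
\end{proof}

\begin{corollary}\label{Mirred}
If $f\colon M^n\to P$ does not split on any open subset, then $M^n$ is locally irreducible. Consequently, no isometric immersion $g\colon M^n\to Q^{n+1}$ splits on an open subset.
\end{corollary}

\begin{proof}
Suppose that $TM=D_1\oplus D_2$ is an orthogonal sum of nonzero parallel distributions on an open subset. We may assume that \eqref{three} holds there. For $X\in D_1$ and $Y\in D_2$ we have $\Omega(X,Y)=0$, so
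$$
AX\wedge AY=-\sum_{i=1}^m\Omega_i(X,Y).
$$
The left-hand side has rank at most two. By Lemma \ref{forms}, at a given point all the $\Omega_i$ except possibly one, say $\Omega_1$, vanish identically on $D_1\times D_2$.

If $AX\wedge AY\neq0$ for one pair, then this holds for a dense set of pairs. For these, $AX$ and $AY$ are orthogonal to $K_1$. This gives $A(K_1)=0$, contrary to \eqref{three}. Hence $AX\wedge AY=0$ for all pairs. Since $\rank A\geq3$, either $A(D_1)=0$ or $A(D_2)=0$.

Thus we may assume that $A(D_1)=0$ on an open subset. Then $D_1$ is parallel in $f^*TP$, and Lemma \ref{hol} shows that $D_1\subset TP_0$. So $D_1$ is a constant subspace of $P_0$ and $f$ splits, a contradiction.

For the last assertion, a factor or a fixed line that is tangent to $g$ would be a nontrivial parallel distribution on an open subset of $M$.
\end{proof}

\section{Deformable hypersurfaces}\label{Sec:def}

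\subsection{Flats}

Fix a regular point $x$ of $f$. A \emph{flat} of $f$ at $x$ is a subspace
$$
T_xM\cap(TP_0\oplus\R e_1\oplus\cdots\oplus\R e_m),\qquad e_i\in TP_i,\quad\<e_i,N\>=1.
$$
All the $\Omega_i$ vanish on pairs of vectors in a flat.

The tuples $e=(e_1,\ldots,e_m)$ form an affine space. The flat defined by $e$ is the image of the fixed vector space
$$
\{(v,t)\in TP_0\times\R^m:\<v,N\>+t_1+\cdots+t_m=0\}
$$
under the map $(v,t)\mapsto v+\sum t_ie_i$. Its intersection with $K_j$ is given by $t_j=0$. We say that a property holds for a \emph{generic} flat if it holds for all $e$ in a nonempty Zariski open set. A polynomial identity that holds generically holds for all flats.

Every $X\in T_xM$ with $\<X,N_i\>\neq0$ for all $i\geq1$ belongs to a flat. So the union of the flats is dense in $T_xM$. In the same way, the union of their intersections with $K_j$ is dense in $K_j$.

We use Rado's theorem \cite{Ra} in its defect form (see \cite[Section 11.2]{Ox}): \emph{if $U_1,\ldots,U_m$ are subspaces of a finite-dimensional vector space, then}
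$$
\max_{u_i\in U_i}\dim\spa\{u_1,\ldots,u_m\}=\min_{I\subset\{1,\ldots,m\}}\Big(|I|+\dim\sum_{i\notin I}U_i\Big).
$$

\begin{lemma}\label{rado}
Let $\beta$ be a linear map defined on $T_xM$ that has rank at most $r$ on every flat, where $r\leq2$. Then $|I|+\dim\beta(K_I)\leq r$ for some $I\subset\{1,\ldots,m\}$.
\end{lemma}

\begin{proof}
Extend $\beta$ to $T_{f(x)}P$ by $\beta N=0$, and set $\hat\beta=(\beta,\<\cdot,N\>)$. If a subspace $S$ is not contained in $T_xM$, then
$$
\dim\hat\beta(S)=1+\dim\beta(S\cap T_xM).
$$
Hence $\hat\beta(TP_0+\spa\{e_1,\ldots,e_m\})$ has dimension at most $r+1$ when all $\<e_i,N\>$ are nonzero. By density the same holds for all $e_i\in TP_i$.

Apply Rado's theorem to the subspaces $\hat\beta(TP_i)$ modulo $\hat\beta(TP_0)$. We obtain a set $I$ such that
$$
|I|+\dim\hat\beta(S_I)\leq r+1,\qquad S_I=TP_0\oplus\bigoplus_{i\geq1,\ i\notin I}TP_i.
$$
Since $|I|\leq3$ and there are at least four factors, $S_I$ is not contained in $T_xM$. It remains to note that $S_I\cap T_xM=K_I$.
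\end{proof}

\subsection{Necessary conditions}

The next lemma is a partial version of the algebraic fact behind the Beez--Killing theorem.

\begin{lemma}\label{BK}
Let $a,a'\colon V\to U$ be linear maps with $\rank a'\geq3$ and $a\neq\pm a'$. Let $K\subset V$ be a subspace such that
$$
aX\wedge aY=a'X\wedge a'Y\qquad\mbox{for all }X\in K,\ Y\in V.
$$
Then $\dim a(K)\leq1$ and $a'(K)\subset a(K)$.
\end{lemma}

\begin{proof}
Let $X\in K$ with $a'X\neq0$, and choose $Y_1,Y_2$ so that $a'X,a'Y_1,a'Y_2$ are linearly independent. Then $aX$ is nonzero and lies in both planes $\spa\{a'X,a'Y_s\}$. Hence $aX=\lambda a'X$ with $\lambda\neq0$. The hypothesis now shows that $a-\lambda^{-1}a'$ takes values in $\R a'X$.

Suppose that $a'X_1$ and $a'X_2$ are linearly independent for some $X_1,X_2\in K$, and let $\lambda_1,\lambda_2$ be the corresponding scalars. Then $(\lambda_1^{-1}-\lambda_2^{-1})a'$ has rank at most two, so $\lambda_1=\lambda_2$. It follows that $a=\lambda_1^{-1}a'$. Evaluating at $X_1$ gives $\lambda_1^2=1$, a contradiction.

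Thus $\dim a'(K)\leq1$. If equality holds, the first paragraph shows that $a(K)=a'(K)$. If $a'(K)=0$, then $aX\wedge aY=0$ for all $X,Y\in K$, and so $\dim a(K)\leq1$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $f\colon M^n\to P$ and $g\colon M^n\to Q$ be isometric immersions. Let $x$ be a point where both are regular and satisfy \eqref{three}. Then either $A'=\pm A$ at $x$, or \eqref{block} holds at $x$ after renumbering the curved factors of $P$ and $Q$.
\end{proposition}

\begin{proof}
Let $Z,W$ belong to a flat $\fb$ of $g$. The Gauss equations of $f$ and $g$ give
\begin{equation}\label{omega}
\omega:=A'Z\wedge A'W-AZ\wedge AW=\sum_{i=1}^m\Omega_i(Z,W).
\end{equation}
The triples $(\fb,Z,W)$ are parametrized by an affine space, on which each term of \eqref{omega} is a polynomial.

We claim that at most one of the $\Omega_i(Z,W)$ is not identically zero on this space. Otherwise, since $\rank\omega\leq4$, Lemma \ref{forms} shows that there are exactly two such indices $i$ and $l$, and that $\rank\omega=4$ generically. The kernel of $\omega$ is then the orthogonal complement of $\{AZ,AW,A'Z,A'W\}$, and it contains $K_{il}$. So $AZ$ is orthogonal to $K_{il}$ generically, and hence for all $Z\in T_xM$. Thus $A(K_{il})=0$, contrary to \eqref{three}. This proves the claim.

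After renumbering, we therefore have $\omega\in\Lambda_1$ for all $(\fb,Z,W)$. For a flat $\fb$ of $g$, define $a,a'\colon T_xM\to\fb^*$ by
$$
aX=\<AX,\cdot\>|_\fb,\qquad a'X=\<A'X,\cdot\>|_\fb.
$$
The fact that $\omega(X,Y)=0$ for $X\in K_1$ means that
$$
aX\wedge aY=a'X\wedge a'Y\qquad\mbox{for all }X\in K_1,\ Y\in T_xM.
$$

Assume that $A'\neq\pm A$. Since the flats span $T_xM$, we have $a\neq\pm a'$ for generic $\fb$. Lemma \ref{rado} and \eqref{three}, both applied to $g$, show that $\rank a'=\rank A'|_\fb\geq3$ for generic $\fb$. By Lemma \ref{BK},
\begin{equation}\label{line}
\dim a(K_1)\leq1\quad\mbox{and}\quad a'(K_1)\subset a(K_1)\qquad\mbox{for generic }\fb.
\end{equation}

Consider the map $\beta\colon T_xM\to K_1^*$ given by $\beta Z=\<AZ,\cdot\>|_{K_1}$. The first part of \eqref{line} says that $\beta$ has rank at most one on every flat of $g$. On the other hand, $\rank\beta=\dim A(K_1)\geq2$ by \eqref{three}. So Lemma \ref{rado} for $g$ gives $\beta(K'_j)=0$ for some $j\geq1$. We renumber so that $j=1$. This is the first equation in \eqref{block}.

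That equation says that $a(K_1)$ annihilates $\fb\cap K_1'$. By the second part of \eqref{line}, so does $a'(K_1)$, for generic $\fb$ and hence for all $\fb$. The union of the subspaces $\fb\cap K_1'$ is dense in $K_1'$, and the second equation in \eqref{block} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Corollary \ref{Mirred}, $g$ does not split on any open subset. By Proposition \ref{shape}, Proposition \ref{dichotomy} applies on an open and dense subset. Locally this subset is thus covered by finitely many closed sets: those where $A'=A$, where $A'=-A$, and where \eqref{block} holds for some numbering of the factors. The union of their interiors is dense. On the first two, Proposition \ref{cong} gives $(i)$, after a change of sign of $N'$ if needed. On the others, Proposition \ref{nested} gives $(ii)$.

It remains to see that the two cases exclude each other. If $(i)$ holds, then $A'=\pm A$, and the curved factors correspond as in Proposition \ref{cong}. Then $B'$ corresponds to $m-1\geq2$ curved factors of $P$, one of which is some $P_l$ with $l\geq2$. Hence $E_l\subset F'$. In a nested pair, however, $b$ is constant along $F'$, whereas its differential is injective on $E_l$. \qed

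\subsection{Proofs of the corollaries}

Let $Q=P$, and suppose that case $(ii)$ occurs. Let $P_i$ and $P_j$ be the curved factors that are left out of $B$ and $B'$, respectively. Then
$$
k_i\geq\dim B'=k_1+\cdots+k_m-k_j.
$$
Since $m\geq3$, this forces
\begin{equation}\label{dominant}
i=j\qquad\mbox{and}\qquad 2k_i\geq k_1+\cdots+k_m.
\end{equation}

\begin{proof}[Proof of Corollary \ref{rigid}]
By \eqref{dominant}, case $(ii)$ does not occur. This proves the first assertion.

By continuity, $A'=\pm A$ at every point of $M$, regular or not. Let $M_0$ be the open set where $A\neq0$. It is dense by Proposition \ref{shape}, and connected by assumption. On $M_0$ there is a unique choice of the sign of $N'$, relative to that of $N$, for which $A'=A$. Hence the formulas in Proposition \ref{cong} define a parallel bundle isometry $T$ on all of $M_0$.

On some open subset of $M_0$ we have $g=\tau\circ f$, and so $T=\tau_*$ there. An isometry between connected open subsets of a complete simply connected analytic manifold extends to a global isometry \cite[Chapter VI, Section 6]{KN}. So we may assume that $\tau$ is defined on $P$. Along every curve $\gamma$ in $M_0$, both $(g,T)$ and $(\tau\circ f,\tau_*)$ solve the system of ordinary differential equations
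$$
(g\circ\gamma)'=T(f\circ\gamma)',\qquad \nab_{\gamma'}T=0.
$$
They agree at one point, hence on $M_0$. Thus $g=\tau\circ f$ on $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spaceforms}]
It suffices to show that \eqref{block} cannot hold on an open subset. Suppose that it does, and let $c\neq0$ be the curvature of $P_1$. For $j\geq2$ set
$$
F_j'=F'\cap K_j',\qquad G_j=TM\cap(TQ_1\oplus TQ_j).
$$
Using lifts and $m\geq4$, we see that $G_j+K_1'=TM$, that $F_2'+F_3'=F'$, and that $E_4'\subset F_2'\cap F_3'$.

Let $Z\in F_j'$ and $W\in G_j$. These vectors have no factor of $Q$ in common, and $Z\in E_1$ by Proposition \ref{nested}. So the Gauss equations give
\begin{equation}\label{sf}
A'Z\wedge A'W-AZ\wedge AW=\Omega_1(Z,W).
\end{equation}
Choose $X\in K_1$ with $AX\neq0$. Contracting \eqref{sf} with $X$ and using \eqref{block}, we obtain
$$
\<A'X,W\>A'Z=\<AX,W\>AZ.
$$
Both sides vanish for $W\in K_1'$, so this holds for all $W\in TM$. Therefore $A=\mu A'$ on $F'$ for some scalar $\mu$. For $Z\in F_j'$ and $W\in E_j'$, Eq. \eqref{sf} becomes
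$$
(1-\mu^2)\,A'Z\wedge A'W=c\,Z\wedge W.
$$
Thus $A'$ preserves the plane spanned by the orthogonal vectors $Z$ and $W$. Since $\dim F_j'\geq3$, varying $Z$ shows that $W$ is an eigenvector of $A'$. By the symmetry of $A'$, so is $Z$. Hence $A'$ is a multiple of the identity on each $F_j'$, and so $A'=\lambda I$ on $F'$ for a function $\lambda$.

Now \eqref{Codazzi} for $g$ reads
$$
\tilde R'(Z,W)N'=W(\lambda)Z-Z(\lambda)W,\qquad Z,W\in\Gamma(F').
$$
The left-hand side vanishes for $Z\in F_j'$ and $W\in E_j'$. Thus $\lambda$ is constant along $F'$, and $\tilde R'(Z,W)N'=0$ for all $Z,W\in F'$. Since $\Pi_2'F'=TQ_2$, we get $R^{Q_2}(\cdot,\cdot)N_2'=0$. This is impossible, because $N_2'\neq0$ and $Q_2$ has nonzero constant curvature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bending}]
By Corollary \ref{Mirred}, no $f_t$ splits on an open subset. Suppose that a pair $(f_t,f_s)$ satisfies \eqref{block} on an open subset. By \eqref{dominant} and Proposition \ref{nested}, there are an index $i$ and a unit vector $Y$ such that
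$$
|\Pi_if_{t*}Y|=1\qquad\mbox{and}\qquad|\Pi_if_{s*}Y|=0.
$$
Given any $x\in M$ and $t$, this cannot happen on a small neighborhood of $x$ when $s$ is close to $t$. Hence the shape operators satisfy $A_s=\pm A_t$ on a dense subset of that neighborhood, and so at $x$. Thus $A_t\otimes A_t$ at $x$ is locally constant in $t$. It follows that $A_t=\pm A_0$ at every point, and Proposition \ref{cong} applies on an open and dense subset.
\end{proof}

\section{On the hypotheses of Theorem \ref{main}}\label{Sec:final}

In this last section we show that neither hypothesis of Corollary \ref{rigid} can be weakened, and we list some problems that remain open.

\begin{example}
Let $B$ be any product of at least three curved factors. Let $u\colon B\to\R$ be a function whose differential is nowhere zero along each factor; such functions exist after shrinking the factors. The graph of $u$ is a hypersurface of $\R\times B$ that does not split on any open subset. By Corollary \ref{Mirred}, the manifold $C=(B,\<\,,\>_B+du^2)$ is locally irreducible.

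The product $P=C\times B$ has at least four factors. It satisfies \eqref{polygon}, except that equality holds for the factor $C$. On
$$
M=\{(p,q)\in B\times B:u(p)=u(q)\},
$$
define maps into $P$ by $f(p,q)=(p,q)$ and $g(p,q)=(q,p)$. They form a nested pair with $\Sigma=\R$ and $h=dz^2$, and they do not split on any open subset. By Theorem \ref{main}, $g$ is a deformation of $f$.
\end{example}

\begin{example}
Let $S$ be the half-plane $s>0$ with the metric $ds^2+s\,d\theta^2$. Its curvature is $1/(4s^2)$, so it is locally irreducible, and $P=S\times S\times S$ satisfies \eqref{polygon}. Let
$$
M^5=\{(r,w,\zeta)\in\R\times\mathbb C\times\mathbb C:r>|w|\}.
$$
For $t\in\R$ set $\varphi_j=t+2\pi j/3$, and define $f_t\colon M^5\to P$ by
$$
s_j=r+\re(we^{-2i\varphi_j}),\qquad\theta_j=\re(\zeta e^{-i\varphi_j}),\qquad j=1,2,3.
$$
Each $f_t$ is an embedding into the hypersurface $\theta_1+\theta_2+\theta_3=0$, which does not split on any open subset. We have
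$$
2\,d\theta_j^2=|d\zeta|^2+\re(e^{-2i\varphi_j}d\zeta^2),\qquad\sum_je^{2i\varphi_j}=\sum_je^{4i\varphi_j}=0.
$$
Hence the induced metric is
$$
\sum_j(ds_j^2+s_j\,d\theta_j^2)=3\,dr^2+\tfrac32|dw|^2+\tfrac32r|d\zeta|^2+\tfrac34\re(\bar w\,d\zeta^2),
$$
which does not depend on $t$.

A local isometry of $P$ permutes the factors. So if $f_t$ and $f_0$ differed by one on some open subset, they would define the same three planes $\spa\{ds_j,d\theta_j\}$. This happens only when $t$ is a multiple of $\pi/3$. Thus $f_t$ is a deformation of $f_0$ for $0<t<\pi/3$. The pair $(f_0,f_t)$ is not as in part $(ii)$ of Theorem \ref{main} either, since that would require $2=\dim P_1\geq\dim B'=4$.
\end{example}

Our method does not classify the deformable hypersurfaces of products with two or three factors, and in particular it does not cover the products in \cite{JT}. We close with three questions.

\begin{itemize}
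\item[(i)] If a product of three curved factors satisfies \eqref{polygon} and contains a deformable hypersurface that does not split, must all three factors be surfaces?
\item[(ii)] Which products of two curved factors contain deformable hypersurfaces that neither split nor belong to a nested pair?
\item[(iii)] How many factors are needed for an analogue of Theorem \ref{main} in codimension $p$?
\end{itemize}

\end{document}
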